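\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Cx}{{\mathbb C}^*}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Ad}{{\mathbb A}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Vect}{\operatorname{Vect}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\hF}{\widehat{F}}
\newcommand{\hu}{\widehat{u}}
\newcommand{\hp}{\widehat{p}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Weak Morita equivalence of pointed fusion categories]
{A Short Proof of the Classification of Pointed Fusion Categories
up to Weak Morita Equivalence}
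\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Building on work of Naidu, Uribe proved that two pointed fusion categories
are weakly Morita equivalent exactly when their groups are extensions of a
common quotient by dual abelian groups and their associators have an explicit
form in terms of the two extension cocycles. We give an elementary proof. A
bimodule category is recorded as a single 3-cocycle, and Wedderburn's theorem
decides when it is invertible. One formula for this cocycle gives sufficiency,
and one identity obtained from the pentagon axiom gives necessity.
\end{abstract}

\maketitle

\section*{Introduction}

A fusion category is called pointed when each of its simple objects has a
tensor inverse. Up to equivalence it is then the category $\Vect(H,\eta)$ of
finite-dimensional complex vector spaces graded by a finite group $H$, with
associator $\eta\in Z^3(H,\Cx)$. Fusion categories $\CC$ and $\DD$ are weakly
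Morita equivalent when $\DD$ is tensor equivalent to the dual category
$\Fun_\CC(\MM,\MM)$ of some indecomposable right $\CC$-module category $\MM$
\cite{Muger}.

The problem of deciding when $\Vect(H,\eta)$ and $\Vect(\hH,\widehat\eta)$ are
related in this way was solved by Davydov \cite{Davydov} for trivial
associators and by Naidu \cite{Naidu} in general. Uribe \cite[Thm.~3.9]{Uribe}
gave the answer the following symmetric form. The group $H$ must be an
extension of a group $K$ by an abelian group $A$, with cocycle $F$, and $\hH$
an extension of $K$ by $\Hom(A,\Cx)$, with cocycle $\hF$. Up to coboundaries
the two associators must be
\[
\hF(k_1,k_2)(a_3)\,\epsilon(k_1,k_2,k_3)
\qquad\text{and}\qquad
\epsilon(k_1,k_2,k_3)\,\rho_1(F(k_2,k_3)),
\]
where $\delta\epsilon=\hF\wedge F$, and these conditions suffice. The precise
statement is Theorem \ref{main} below.

The only complete proof known to us is that of \cite{Naidu,Uribe}, and it has
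two stages. Naidu finds the pointed duals of $\Vect(H,\eta)$ by counting global
dimensions, and computes their groups and associators from a skeleton. Uribe
then places this data in a double complex, computes a differential of the
Lyndon--Hochschild--Serre spectral sequence, and constructs explicit
representatives. The same method extends sufficiency to topological groups
\cite{BUW}.

The proof given here replaces both stages. We never compute the tensor
structure of a dual category. Instead we treat the two given associators and
the three associators of a bimodule category as one 3-cocycle $\Omega$. The
bimodule is invertible exactly when certain matrices of values of $\Omega$ are
nonsingular (Proposition \ref{criterion}). For sufficiency we write $\Omega$
down, and the matrices are rescaled character tables (Proposition
\ref{construction}). For necessity we place a base object in each of the four
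positions of the pentagon. This gives the identity \eqref{key}, from which the
group duality and both associators follow by substitution (Proposition
\ref{reduction}). Apart from the definitions and the description of extensions
by factor sets, the proof uses only Wedderburn's theorem and the characters of
finite abelian groups.

Several of the ingredients have precedents. The view of a Morita equivalence as
a bicategory with two objects is M\"uger's \cite{Muger}, and invertible bimodule
categories were developed in \cite{ENO}. For pointed categories they have been
described through subgroups of a product and nondegenerate pairings in
\cite{ENO,NR,VV}, and through $G$-sets in \cite{GP}. Proposition
\ref{criterion} is an elementary pointed counterpart of the criterion of
Bridgeman, Lootens and Verstraete \cite{BLV} for unitary categories, and the
algebra in its proof is their annular algebra. Tachikawa
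\cite[\S 2.5]{Tachikawa} writes the two associators as cup products, a device
that we extend to the bimodule. Identity \eqref{key} is analogous to the
relation between the two twists in topological T-duality \cite{BS}. What we add
is the formula \eqref{Omega} and the direct passage from the pentagon to Uribe's
normal form. Section \ref{examples} illustrates the formula on the dicyclic
groups.

\section{Preliminaries}

Groups are finite and, as in \cite{Uribe}, cochains are normalized. Categories
and functors are $\mathbb C$-linear. Module categories are nonzero and
semisimple, with finitely many simple objects up to isomorphism.

\subsection{Abelian group extensions}\label{extensions}
Let $K$ act on the left on an abelian group $A$. The character group
$\Ad:=\Hom(A,\Cx)$ carries the right action $\rho^k(a):=\rho({}^ka)$. Cocycles
$F\in Z^2(K,A)$ and $\hF\in Z^2(K,\Ad)$ define groups $A\rtimes_FK$ and
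$K\ltimes_{\hF}\Ad$, with products
\begin{align*}
(a_1,k_1)(a_2,k_2)&=(a_1\,{}^{k_1}a_2\,F(k_1,k_2),\ k_1k_2),\\
(k_1,\rho_1)(k_2,\rho_2)&=(k_1k_2,\ \rho_1^{k_2}\rho_2\,\hF(k_1,k_2)).
\end{align*}
For an $\Ad$-valued $m$-cochain $f$ and an $A$-valued $n$-cochain $f'$, the cup
product is
\[
(f\wedge f')(k_1,\dots,k_{m+n}):=
f(k_1,\dots,k_m)\bigl(f'(k_{m+1},\dots,k_{m+n})\bigr).
\]
It obeys the Leibniz rule
$\delta(f\wedge f')=(\delta f\wedge f')\,(f\wedge\delta f')^{(-1)^m}$.
Given $\epsilon\in C^3(K,\Cx)$, we define cochains on $A\rtimes_FK$ and on
$K\ltimes_{\hF}\Ad$ by
\begin{equation}\label{omegas}
\begin{aligned}
\omega((a_1,k_1),(a_2,k_2),(a_3,k_3))&:=\hF(k_1,k_2)(a_3)\,\epsilon(k_1,k_2,k_3),\\
\widehat\omega((k_1,\rho_1),(k_2,\rho_2),(k_3,\rho_3))&:=
\epsilon(k_1,k_2,k_3)\,\rho_1(F(k_2,k_3)).
\end{aligned}
\end{equation}

\subsection{Cochains on a biset}
Let $X$ be a nonempty finite set with commuting actions of $\hH$ on the left
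and of $H$ on the right. We use the letters $h$ for elements of $\hH$, $g$ for
elements of $H$, and $x,y,z$ for elements of $X$. With the products $h_1h_2$,
$hx$, $xg$ and $g_1g_2$, the set
\[
E:=\hH\sqcup X\sqcup H
\]
is the set of arrows of a category with two objects. A composable string lies
entirely in $\hH$, lies entirely in $H$, or has the form
$(h_1,\dots,h_m,x,g_1,\dots,g_n)$ with $m,n\ge0$.

A cochain on $E$ is a function of composable strings which is trivial whenever
an entry is the identity of $\hH$ or of $H$. Coboundaries and cup products are
given by the same formulas as for groups. In particular, for $\Cx$-valued
cochains,
\begin{equation}\label{coboundary}
\delta\beta(e_1,e_2,e_3)=
\frac{\beta(e_2,e_3)\,\beta(e_1,e_2e_3)}{\beta(e_1e_2,e_3)\,\beta(e_1,e_2)},
\end{equation}
and $\Omega$ is a 3-cocycle when
\begin{equation}\label{pentagon}
\Omega(e_1,e_2,e_3)\,\Omega(e_1,e_2e_3,e_4)\,\Omega(e_2,e_3,e_4)
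=\Omega(e_1e_2,e_3,e_4)\,\Omega(e_1,e_2,e_3e_4).
\end{equation}

\subsection{Bimodule categories and weak Morita equivalence}\label{dictionary}
Put $\CC=\Vect(H,\eta)$ and $\widehat\CC=\Vect(\hH,\widehat\eta)$. Let $\MM$ be
a right $\CC$-module category and $\Phi:\widehat\CC\to\Fun_\CC(\MM,\MM)$ a
tensor functor, the target being a tensor category under composition. Writing
$h\otimes m:=\Phi(h)(m)$ makes $\MM$ a bimodule category
\cite[\S 7.1]{EGNO}. We express this structure in coordinates.

Let $X$ be a set of representatives of the simple objects of $\MM$. Invertible
objects permute the simple ones, so $X$ is a biset, and $\MM$ is indecomposable
over $\CC$ exactly when $H$ is transitive on $X$. For each composable pair in
$E$ fix an isomorphism $e_1\otimes e_2\cong e_1e_2$. Take the standard one for
pairs in $H$ or in $\hH$, and the unit constraint when an entry is an identity.
Each associator
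\[
(e_1\otimes e_2)\otimes e_3\longrightarrow e_1\otimes(e_2\otimes e_3)
\]
then becomes a scalar $\Omega(e_1,e_2,e_3)$. The unit axioms say that $\Omega$
is normalized. The other axioms are the six cases of \eqref{pentagon}:
\begin{center}
\begin{tabular}{ll}
$(g_1,g_2,g_3,g_4)$ & the pentagon of $\CC$;\\
$(x,g_1,g_2,g_3)$ & $\MM$ is a module category;\\
$(h,x,g_1,g_2)$ & $\Phi(h)$ is a module functor;\\
$(h_1,h_2,x,g)$ & $\Phi(h_1h_2)\to\Phi(h_1)\Phi(h_2)$ is a module transformation;\\
$(h_1,h_2,h_3,x)$ & $\Phi$ is a tensor functor;\\
$(h_1,h_2,h_3,h_4)$ & the pentagon of $\widehat\CC$.
\end{tabular}
\end{center}
Thus $\Omega$ is a 3-cocycle on $E$ which restricts to $\eta$ on $H$ and to
$\widehat\eta$ on $\hH$. Conversely, any such cocycle defines a pair
$(\MM,\Phi)$: take the $X$-graded vector spaces, with the graded tensor products
and with associators multiplied by $\Omega$.

We call $\Omega$ \emph{invertible} if $\Phi$ is an equivalence. By definition,
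$\CC$ and $\widehat\CC$ are weakly Morita equivalent if and only if some biset,
transitive under $H$, carries an invertible cocycle which restricts to $\eta$
and $\widehat\eta$.

\section{The dual category and invertible cocycles}

Let $\Omega$ be a 3-cocycle on $E$. For $x,y,z\in X$ consider the matrix
\[
N(y,x,z):=\bigl(\Omega(h,x,g)\bigr)_{h,g},
\]
with a row for each $h$ such that $hx=y$ and a column for each $g$ such that
$xg=z$.

\begin{proposition}\label{criterion}
The cocycle $\Omega$ is invertible if and only if every $N(y,x,z)$ is square
and nonsingular.
\end{proposition}

\begin{proof}
A functor $T:\MM\to\MM$ amounts to the finite-dimensional graded vector space
$\bigoplus_{y,x}V_{y,x}$, where $V_{y,x}=\Hom(y,T(x))$, and natural
transformations amount to graded linear maps. A module structure
$c_{x,g}:T(x)\otimes g\to T(x\otimes g)$ amounts to the linear maps
\[
V_{y,x}\to V_{yg,xg},\qquad
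v\mapsto v\cdot g:=c_{x,g}\circ(v\otimes\mathrm{id}_g).
\]
The axioms of a module functor read
\[
v\cdot1=v,\qquad
\Omega(x,g_1,g_2)\,(v\cdot g_1)\cdot g_2=\Omega(y,g_1,g_2)\,v\cdot(g_1g_2),
\]
and they force these maps to be bijective. Module transformations are the graded
maps which commute with them. Hence $\Fun_\CC(\MM,\MM)$ is equivalent, as a
linear category, to the finite-dimensional right modules over the algebra $R$
with basis $r(y,x,g)$ and products
\[
r(y,x,g_1)\,r(yg_1,xg_1,g_2)=
\frac{\Omega(y,g_1,g_2)}{\Omega(x,g_1,g_2)}\,r(y,x,g_1g_2),
\]
all other products of basis elements being zero. This algebra is associative by
\eqref{pentagon} at $(x,g_1,g_2,g_3)$ and at $(y,g_1,g_2,g_3)$.

The functor $\Phi(h)$ corresponds to the module $W_h$ with one basis vector
$w_x\in V_{hx,x}$ for each $x\in X$, and with
$w_x\cdot g=\Omega(h,x,g)\,w_{xg}$. Now $\Phi$ is an equivalence exactly when $R$
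is semisimple and the $W_h$ list its simple modules without repetition. By
Wedderburn's theorem this holds exactly when the action map
\[
\theta:R\longrightarrow\prod_{h\in\hH}\End_{\mathbb C}(W_h)
\]
is bijective. If $e^h_{x,z}$ denotes the matrix unit of $W_h$ sending $w_x$ to
$w_z$, then
\[
\theta(r(y,x,g))=\sum_{h:\,hx=y}\Omega(h,x,g)\,e^h_{x,xg}.
\]
Sort the $r(y,x,g)$ by the triple $(y,x,xg)$ and the $e^h_{x,z}$ by the triple
$(hx,x,z)$. Then $\theta$ is block diagonal, with blocks $N(y,x,z)$.
\end{proof}

\section{Weak Morita equivalence classes of pointed fusion categories}

\subsection{Construction of an invertible cocycle}
Take $K$, $A$, $F$, $\hF$ and $\epsilon$ as in \S\ref{extensions}. Let
$G=A\rtimes_FK$ and $\hG=K\ltimes_{\hF}\Ad$ act on $X=K$ by right and left
translation, through their projections to $K$. Each
$e\in E=\hG\sqcup K\sqcup G$ has a coordinate $k(e)\in K$, and $k$ is
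multiplicative. Let $\mathbf a(e)$ be the $A$-coordinate of $e$ if $e\in G$, and
$1$ otherwise. Let $\boldsymbol\rho(e)$ be the $\Ad$-coordinate of $e$ if
$e\in\hG$, and $1$ otherwise. Writing $k_i,a_i,\rho_i$ for these three
coordinates of $e_i$, we set
\begin{equation}\label{Omega}
\Omega(e_1,e_2,e_3):=\epsilon(k_1,k_2,k_3)\ \hF(k_1,k_2)(a_3)\
\rho_1\bigl(F(k_2,k_3)\,{}^{k_2}a_3\bigr).
\end{equation}

\begin{proposition}\label{construction}
If $\delta\epsilon=\hF\wedge F$, then \eqref{Omega} is an invertible 3-cocycle
which restricts to $\omega$ on $G$ and to $\widehat\omega$ on $\hG$.
\end{proposition}

\begin{proof}
We have $\rho_1=1$ on $G$ and $a_3=1$ on $\hG$, which gives the two
restrictions. Moreover $a_3=1$ if $e_2\in\hG$, and $\rho_1=1$ if $e_2\in G$, so
$\Omega$ is normalized.

Pull back $F$, $\hF$, $\epsilon$ and the modules $A$, $\Ad$ to $E$ along $k$, and
consider the 2-cocycles $P:=F\,\delta\mathbf a$ and
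$\widehat P:=\hF\,\delta\boldsymbol\rho$. Here
\[
\delta\mathbf a(e_1,e_2)=\frac{a_1\,{}^{k_1}a_2}{\mathbf a(e_1e_2)},\qquad
\delta\boldsymbol\rho(e_1,e_2)=\frac{\rho_1^{k_2}\rho_2}{\boldsymbol\rho(e_1e_2)}.
\]
The group laws give $P(e_1,e_2)=1$ if $e_1\in G$, and $\widehat P(e_1,e_2)=1$ if
$e_2\in\hG$. If $e_1\notin G$, then $P(e_1,e_2)=F(k_1,k_2)\,{}^{k_1}a_2$. Since
$\rho_1\ne1$ forces $e_2\notin G$, formula \eqref{Omega} says that
$\Omega=\epsilon\,(\hF\wedge\mathbf a)\,(\boldsymbol\rho\wedge P)$. By the
Leibniz rule,
\[
\delta\Omega=(\hF\wedge F)\,(\hF\wedge\delta\mathbf a)\,
(\delta\boldsymbol\rho\wedge P)=\widehat P\wedge P.
\]
Every composable string $(e_1,e_2,e_3,e_4)$ has $e_2\in\hG$ or $e_3\in G$.
Therefore $\widehat P\wedge P=1$.

In $N(y,x,z)$ the coordinates $k_1,k_2,k_3$ are fixed, the rows are indexed by
$\rho_1\in\Ad$, and the columns by $a_3\in A$. Up to nonzero factors on the rows
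and on the columns, the entries are $\rho_1({}^{k_2}a_3)$. This is the character
table of $A$ with its columns permuted, so Proposition \ref{criterion} applies.
\end{proof}

\subsection{Normal form of an invertible cocycle}
Now let $\Omega$ be any invertible cocycle on $E=\hH\sqcup X\sqcup H$. Fix
$o\in X$, and let $A\subset H$ and $B\subset\hH$ be its stabilizers.

The square matrix $N(y,o,o)$ has the column $g=1$, so it has a row. Thus $\hH$ is
transitive on $X$. The matrices $N(o,o,z)$ show in the same way that $H$ is
transitive. As the actions commute, $A$ fixes every point $ho$. So $A$ is normal,
and $K:=H/A$ acts simply transitively on $X$. The rule $ho=o\cdot\hp(h)$ defines
a surjective homomorphism $\hp:\hH\to K$ with kernel $B$.

Choose sections $u:K\to H$ and $\hu:K\to\hH$ which preserve the identity. We say
that $h$ and $g$ are \emph{matched} if $ho=og$, that is, if they have the same
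image in $K$. We write
\[
\pr hg:=\Omega(h,o,g).
\]

\begin{lemma}\label{gauge}
After multiplying $\Omega$ by a coboundary, which leaves $\pr{\cdot}{\cdot}$
unchanged on $B\times A$, we have
\begin{equation}\label{sections}
\pr{\hu(k)}{g}=\pr{h}{u(k)}=1\qquad\text{for all }k,g,h,
\end{equation}
and, whenever $h_i$ and $g_i$ are matched for $i=1,2,3$,
\begin{equation}\label{key}
\Omega(g_1,g_2,g_3)\,\frac{\pr{h_1}{g_2g_3}}{\pr{h_1}{g_2}}
=\Omega(h_1,h_2,h_3)\,\frac{\pr{h_1h_2}{g_3}}{\pr{h_2}{g_3}}.
\end{equation}
\end{lemma}

\begin{proof}
We replace $\Omega$ by $\Omega\,\delta\beta$ three times. Each $\beta$ is defined
from the current $\Omega$ and is trivial on the pairs not listed. Its effect is
read from \eqref{coboundary}.
\begin{enumerate}
\item Take $\beta(\hu(k)o,g)=\pr{\hu(k)}g$. This makes $\pr{\hu(k)}g=1$.
\item Take $\beta(h,ou(k))=\pr h{u(k)}^{-1}$. This makes $\pr h{u(k)}=1$. It
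preserves (1), because $\beta(h,\cdot)=1$ for $h\in\hu(K)$.
\item Take $\beta(g_1,g_2)=\Omega(o,g_1,g_2)^{-1}$ and
$\beta(h_1,h_2)=\Omega(h_1,h_2,o)$. This makes
$\Omega(o,g_1,g_2)=\Omega(h_1,h_2,o)=1$, and does not affect
$\pr{\cdot}{\cdot}$.
\end{enumerate}
For every $\beta$ we have $\delta\beta(\rho,o,a)=1$ when $\rho\in B$ and
$a\in A$, so the values on $B\times A$ are unchanged.

Now apply \eqref{pentagon} with $o$ in each of the four positions. By (3) we get
\begin{align*}
(o,g_1,g_2,g_3):&& \Omega(g_1,g_2,g_3)&=\Omega(og_1,g_2,g_3),\\
(h_1,o,g_2,g_3):&& \pr{h_1}{g_2}\,\Omega(h_1,og_2,g_3)
   &=\Omega(h_1o,g_2,g_3)\,\pr{h_1}{g_2g_3},\\
(h_1,h_2,o,g_3):&& \Omega(h_1,h_2o,g_3)\,\pr{h_2}{g_3}
   &=\pr{h_1h_2}{g_3}\,\Omega(h_1,h_2,og_3),\\
(h_1,h_2,h_3,o):&& \Omega(h_1,h_2,h_3)&=\Omega(h_1,h_2,h_3o).
\end{align*}
For matched elements, the first two lines show that the left side of \eqref{key}
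is $\Omega(h_1,og_2,g_3)$. The last two show that the right side is
$\Omega(h_1,h_2o,g_3)$, which is the same number.
\end{proof}

\begin{proposition}\label{reduction}
Let $\Omega$ be normalized as in Lemma \ref{gauge}. Then $A$ is abelian, and
there are $F$, $\hF$, $\epsilon$ with $\delta\epsilon=\hF\wedge F$ and
isomorphisms $A\rtimes_FK\cong H$ and $K\ltimes_{\hF}\Ad\cong\hH$ under which
$\Omega$ restricts to $\omega$ and $\widehat\omega$.
\end{proposition}

\begin{proof}
We make a series of substitutions in \eqref{key}, using \eqref{sections}
throughout. Let $a\in A$ and $\rho\in B$.

\emph{The pairing.} The choice $(h_2,g_2)=(1,a)$ gives
\[
\Omega(g_1,a,g_3)\,\pr{h_1}{ag_3}=\pr{h_1}{a}\pr{h_1}{g_3}.
\]
Any $g_1$ is matched with some $h_1\in\hu(K)$, so $\Omega(g_1,a,g_3)=1$.
Similarly, $(h_2,g_2)=(\rho,1)$ gives
\[
\pr{h_1}{g_3}\pr{\rho}{g_3}=\Omega(h_1,\rho,h_3)\,\pr{h_1\rho}{g_3},
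\]
and taking $g_3\in u(K)$ shows that $\Omega(h_1,\rho,h_3)=1$. Hence, for all $h$
and $g$,
\[
\pr h{ag}=\pr ha\pr hg,\qquad \pr{h\rho}g=\pr hg\pr\rho g.
\]
So $\pr{\cdot}{\cdot}$ is a bicharacter on $B\times A$, and
\begin{equation}\label{pairing}
\pr{\hu(k)\rho}{a\,u(k')}=\pr\rho a.
\end{equation}
The matrix of this bicharacter is $N(o,o,o)$, which Lemma \ref{gauge} did not
change. Being nonsingular, it has distinct rows and distinct columns. Thus $A$
embeds in $\Hom(B,\Cx)$ and $B$ embeds in $\Ad=\Hom(A,\Cx)$. Both groups are
therefore abelian, and $|B|=|A|=|\Ad|$. We identify $B$ with $\Ad$ by
$\rho(a)=\pr\rho a$.

\emph{The groups.} Let $K$ act on $A$ and $B$ by ${}^ka=u(k)au(k)^{-1}$ and
$\rho^k=\hu(k)^{-1}\rho\,\hu(k)$. For the matched triples $(\rho,\hu(k),1)$ and
$(1,u(k),a)$, identity \eqref{key} reads $\pr\rho{u(k)a}=\pr{\rho\,\hu(k)}a$. By
\eqref{pairing} this says $\rho({}^ka)=\rho^k(a)$, so $B=\Ad$ as right
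$K$-modules. Define the factor sets $F$ and $\hF$ by
\[
u(k_1)u(k_2)=F(k_1,k_2)\,u(k_1k_2),\qquad
\hu(k_1)\hu(k_2)=\hu(k_1k_2)\,\hF(k_1,k_2).
\]
Then $(a,k)\mapsto a\,u(k)$ and $(k,\rho)\mapsto\hu(k)\rho$ are isomorphisms
$A\rtimes_FK\to H$ and $K\ltimes_{\hF}\Ad\to\hH$.

\emph{The associators.} Put
$\epsilon(k_1,k_2,k_3):=\Omega(\hu(k_1),\hu(k_2),\hu(k_3))$. With $h_i=\hu(k_i)$
and $g_i=a_iu(k_i)$, equations \eqref{key} and \eqref{pairing} give
\[
\Omega(g_1,g_2,g_3)=\epsilon(k_1,k_2,k_3)\,\pr{\hu(k_1)\hu(k_2)}{g_3}
=\epsilon(k_1,k_2,k_3)\,\hF(k_1,k_2)(a_3).
\]
In particular $\Omega(u(k_1),u(k_2),u(k_3))=\epsilon(k_1,k_2,k_3)$. With
$h_i=\hu(k_i)\rho_i$ and $g_i=u(k_i)$, the same two equations now give
\[
\Omega(h_1,h_2,h_3)=\epsilon(k_1,k_2,k_3)\,\pr{h_1}{u(k_2)u(k_3)}
=\epsilon(k_1,k_2,k_3)\,\rho_1(F(k_2,k_3)).
\]
These are the formulas \eqref{omegas}. Finally, apply \eqref{pentagon} to
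$(u(k_1),\dots,u(k_4))$. Each of the five factors is a value of $\epsilon$,
except that the last one is also multiplied by $\hF(k_1,k_2)(F(k_3,k_4))$. Hence
$\delta\epsilon=\hF\wedge F$.
\end{proof}

\subsection{Classification theorem}
The two propositions combine to give Uribe's result \cite[Thm.~3.9]{Uribe}.

\begin{theorem}\label{main}
For finite groups $H$, $\hH$ and cocycles $\eta\in Z^3(H,\Cx)$,
$\widehat\eta\in Z^3(\hH,\Cx)$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\Vect(H,\eta)$ and $\Vect(\hH,\widehat\eta)$ are weakly Morita
equivalent.
\item[(b)] There are a finite group $K$ acting on a finite abelian group $A$,
cocycles $F\in Z^2(K,A)$ and $\hF\in Z^2(K,\Ad)$, a cochain
$\epsilon\in C^3(K,\Cx)$ with $\delta\epsilon=\hF\wedge F$, and isomorphisms
\[
\phi:A\rtimes_FK\to H,\qquad \widehat\phi:K\ltimes_{\hF}\Ad\to\hH,
\]
such that $[\phi^*\eta]=[\omega]$ and
$[\widehat\phi^*\widehat\eta]=[\widehat\omega]$, with $\omega$ and
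$\widehat\omega$ as in \eqref{omegas}.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (a). By \S\ref{dictionary} there is an invertible cocycle which restricts
to $\eta$ and $\widehat\eta$. Lemma \ref{gauge} changes these restrictions only
by coboundaries, so Proposition \ref{reduction} gives (b).

Assume (b). The group $A\rtimes_FK$ is transitive on $X=K$, so Proposition
\ref{construction} and \S\ref{dictionary} show that $\Vect(A\rtimes_FK,\omega)$
and $\Vect(K\ltimes_{\hF}\Ad,\widehat\omega)$ are weakly Morita equivalent.
Isomorphic groups with cohomologous cocycles define equivalent tensor
categories, and (a) follows.
\end{proof}

\section{Examples}\label{examples}

Let $K=\{0,1\}=\ZZ/2$ act on $A=\ZZ/2m$ by negation. Take $F(k_1,k_2)=mk_1k_2$,
with $\hF$ and $\epsilon$ trivial. Then $A\rtimes_FK$ is the dicyclic group of
order $4m$, the cocycle $\omega$ is trivial, and $K\ltimes\Ad$ is the dihedral
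group of order $4m$. Label the characters of $A$ by $r\in\ZZ/2m$, through
$a\mapsto e^{\pi ira/m}$. Formula \eqref{Omega} becomes
\[
\Omega(e_1,e_2,e_3)=(-1)^{r_1k_2k_3}
\exp\bigl(\pi i\,(-1)^{k_2}r_1a_3/m\bigr).
\]
The first factor is $\widehat\omega$. The second makes each $N(y,x,z)$ a discrete
Fourier matrix, up to signs of its rows. For $m=1$ and $m=2$ we obtain explicit
bimodule categories for the weak Morita equivalences
\[
\Vect(\ZZ/4,1)\simeq_M\Vect((\ZZ/2)^2,\widehat\omega),\qquad
\Vect(Q_8,1)\simeq_M\Vect(D_8,\widehat\omega)
\]
of \cite[\S 4]{Uribe}.

\end{document}
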